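\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}
\title[Real quadric bundles with many squares]{Stable rationality of real quadric bundles with many squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a topological condition forces stable rationality for real quadric bundles of large relative dimension. Let $f$ be a real polynomial, of any degree and in any number of variables, for which $0$ is a regular value and $\{f\geq 0\}$ is compact and contractible. Then the variety $z_1^2+\dots+z_N^2=f(x)$ is stably rational over $\RR$ for every $N$ that is sufficiently far from the powers of $2$. The same holds over $\QQ$, and there is a relative version over a base with compact real locus.

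In one variable every sufficiently large $N$ is allowed. This settles, in large relative dimension, the stable rationality problem for the equations $z_1^2+\dots+z_N^2=u\,p(u)$ with $p$ positive, which Colliot-Th\'el\`ene and Pirutka studied for $N=3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective real variety which becomes rational over the complex numbers. If $X$ is stably rational over $\RR$, then $X(\RR)$ is nonempty and connected. For surfaces, a theorem of Comessatti \cite{Com} says that this condition already implies rationality. For threefolds it does not \cite{BW,HT}. However, the obstructions used in those papers come from intermediate Jacobians, and they do not rule out stable rationality.

The basic test cases for stable rationality are the quadric bundles
\[
X_N(f)\colon\quad z_1^2+\dots+z_N^2=f(x_1,\dots,x_n).
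\]
For $N\geq 2$ they are rational over the complex numbers, and their real topology is governed by the region $\Omega=\{f\geq 0\}$. As soon as $f$ takes a negative value, the projection to $\A^n$ has no rational section. The purpose of this paper is to prove stable rationality when the real locus is a sphere and the number of squares is large.

Our main result (Theorem~\ref{thm.main}) is as follows. If $0$ is a regular value of $f$ and $\Omega$ is compact and contractible, then there is a constant $c$ such that $X_N(f)$ is stably rational whenever
\[
2^j+c\leq N\leq 2^{j+1}-c
\]
for some $j$. Nothing is assumed about the degree of $f$ or about the complex hypersurface $f=0$. If $f$ has rational coefficients, then we obtain stable rationality over $\QQ$.

Colliot-Th\'el\`ene and Pirutka \cite{CTP} asked whether a real quadric surface bundle over $\PP^1$ with connected real locus is stably rational. They gave a counterexample with reducible geometric fibers. They also singled out the threefolds $X_3(u\,p(u))$, with $p$ positive, and proved that many of them admit a decomposition of the diagonal. Further positive and negative results, over $\RR$ and over other real closed fields, are due to Benoist--Pirutka \cite{BP} and Colliot-Th\'el\`ene--Pirutka--Scavia \cite{CTPS}. For intersections of two quadrics, see Hassett--Koll\'ar--Tschinkel \cite{HKT} and the recent stably rational examples of Tschinkel--Zhang \cite{TZ}.

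We show that for every positive $p$ the variety $X_N(u\,p(u))$ is stably rational for all large $N$ (Corollary~\ref{cor.line}). For even $N$ this is elementary, since $p$ is a sum of two squares, so the content lies in the odd case. We also treat quadric bundles over $\PP^1$ with unimodal signature (Corollary~\ref{cor.bundles}).

These results fall short of a complete answer in two respects. The method needs many squares and says nothing about the original case $N=3$. It also does not apply to an arbitrary connected region $\Omega$. For such regions some values of $N$ must be excluded: there is an annulus for which $X_N(f)$ is not stably rational when $N$ is any power of $2$ (Proposition~\ref{prop.annulus}).

\subsection*{Outline of the proof of Theorem \ref{thm.main}}
The argument compares $X_N(f)$ with an auxiliary intersection of quadrics.

\subsubsection*{The auxiliary variety}
Let $E/F$ be a field extension of degree $d$ and let $\theta\in E$. The equation $x_1^2+\dots+x_N^2=t-\theta$, with $x_i\in E$ and $t\in F$, defines a variety $T$ over $F$. When $N\geq d-1$ it is rational, because its equations can be solved linearly (Proposition~\ref{prop.T}).

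For $N=2$, varieties of this kind occur in the description of universal torsors over conic bundles by Colliot-Th\'el\`ene and Sansuc \cite[\S 2.6]{CTS}. The idea of proving stable rationality by showing that such a torsor is rational is due to Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}. In our setting there is no torus. Its role is played by two theorems on quadratic forms, due to Pfister and Springer (Theorem~\ref{thm.criterion}).

\subsubsection*{The concave case}
Suppose that $\Omega$ is convex and that $f$ is concave on it. A general real line through a boundary point of $\Omega$ meets the boundary exactly once more. On the generic line this second point is defined over an extension of odd degree, and the criterion above applies (Theorem~\ref{thm.concave}).

\subsubsection*{The general case}
We move some of the squares to the right side of the equation and regard them as new base variables. This leaves enough room to approximate a diffeomorphism between $\Omega$ and a ball by a birational map (Proposition~\ref{prop.straighten}), which reduces the theorem to the concave case.

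\subsection*{Conventions and notation}
All fields have characteristic zero. A geometrically integral $F$-variety $X$ is \emph{stably rational} over $F$ if $X\times\A^m$ is $F$-birational to an affine space for some $m$. We write $|z|^2=z_1^2+\dots+z_N^2$ for a vector $z$ with entries in any ring, and we denote this quadratic form by $N\qf{1}$. The set of nonzero sums of $N$ squares in a field $L$ is denoted $\Sigma_N(L)$. A field is \emph{real} if it admits an ordering. The closed unit ball in $\RR^n$ is denoted $D^n$.

We say that a statement holds for \emph{almost all} $N$ if there is a constant $c$ such that it holds whenever $2^j+c\leq N\leq 2^{j+1}-c$ for some integer $j\geq 0$. There are then $O(\log M)$ exceptions $N\leq M$. The notion is unchanged if $N$ is shifted by a constant.

The classical results (Q1)--(Q7) that we use are stated in Appendix~\ref{app.forms}.

\section{Sums of squares and statement of the main theorem}

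\subsection{The varieties $X_N(f)$}
\begin{definition}
Let $F$ be a field, let $f\in F(x_1,\dots,x_n)$ be nonzero and let $N\geq 2$. We denote by $X_N(f)$ the $F$-variety $|z|^2=f(x)$, taken over the open subset of $\A^n$ on which $f$ is defined and invertible. It is smooth and geometrically integral.
\end{definition}

\begin{remark}\label{rem.moves}
The birational class of $X_N(f)$ does not change if we multiply $f$ by a nonzero square or compose it with a birational automorphism of $\A^n$. Moreover, if $v=(v_1,\dots,v_l)$ are new variables, then $X_{N+l}(f)$ is birational to $X_N(f-|v|^2)$.
\end{remark}

For the rest of this section, $k$ is a subfield of $\RR$ with a unique ordering, for instance $\QQ$ or $\RR$. We fix a smooth, affine, geometrically integral $k$-variety $B$ such that $B(\RR)$ is compact and nonempty.

\begin{definition}
A polynomial $f\in k[B][x_1,\dots,x_n]$, with $n\geq 1$, is \emph{admissible} if the set
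\[
\Omega(f)=\{(b,x)\in B(\RR)\times\RR^n : f(b,x)\geq 0\}
\]
is compact and the differential of $f$ with respect to $x$ is nonzero at every real zero of $f$.
\end{definition}

\subsection{Examples}
In the following examples $B=\Spec k$.

\begin{example}\label{ex.sphere}
Let $f$ be admissible. Then so is $f-|z|^2$, and the boundary of $\Omega(f-|z|^2)$ is the closed manifold
\[
M_N=\{(x,z)\in\RR^n\times\RR^N : |z|^2=f(x)\}.
\]
The subset $\{z=0\}$ is a submanifold of codimension $N$ in $M_N$, and its complement is diffeomorphic to $\{f>0\}\times S^{N-1}$. Hence $M_N$ and $\Omega(f)$ have the same homotopy groups in degrees at most $N-2$.

Suppose that $\Omega(f)$ is contractible and that $N\geq 5$. Then $\Omega(f-|z|^2)$ is a compact contractible manifold of dimension at least $6$ with simply connected boundary. By Smale's theorem \cite[\S 9, Proposition A]{Mil}, such a manifold is diffeomorphic to a ball. In particular $M_N$ is a sphere. Conversely, if $M_N$ is a sphere for some $N\geq n+2$, then $\Omega(f)$ is $n$-connected, and hence contractible.
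\end{example}

\begin{example}\label{ex.fermat}
The polynomial $f=1-x_1^{2e}-\dots-x_n^{2e}$ is admissible and $\Omega(f)$ is a ball. The same is true for all nearby polynomials of degree $2e$. For large $e$ the double cover $z^2=f(x)$ is of general type, although its real locus is a sphere. So some lower bound on the number of squares is necessary.
\end{example}

\subsection{Statement of the main theorem}
\begin{theorem}\label{thm.main}
Let $f\in k[B][x_1,\dots,x_n]$ be admissible. Assume that one of the following holds.
\begin{enumerate}
\item\label{item.contractible} $B=\Spec k$ and $\Omega(f)$ is contractible.
\item\label{item.bundle} $\Omega(f)$ is diffeomorphic, over $B(\RR)$, to $B(\RR)\times D^n$.
\end{enumerate}
Then $X_N(f)$ is stably rational over $k(B)$ for almost all $N$.
\end{theorem}

\begin{remark}
In case \eqref{item.bundle} it follows that the hypersurface $|z|^2=f$ in $B\times\A^n\times\A^N$ is stably birational to $B$. The variety $B$ need not be rational, even over the complex numbers.
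\end{remark}

\section{Sums of squares in a finite extension}
In this section $F$ is any field, $E/F$ is a field extension of degree $d$, and $\theta\in E$. We write $\Res_{E/F}$ for Weil restriction.

\subsection{The auxiliary variety}
\begin{definition}
For $N\geq 2$, let $\overline T\subset\A^1\times\Res_{E/F}\A^N$ be the closed subscheme of pairs $(t,x)$ with
\[
|x|^2=t-\theta .
\]
Let $T\subset\overline T$ be the open subscheme on which the norm of $t-\theta$ is nonzero.
\end{definition}

Over an algebraic closure of $F$, the fiber of $\overline T$ over $t$ is the product of the $d$ affine quadrics $|x|^2=t-\theta_i$, where the $\theta_i$ are the images of $\theta$ under the $d$ embeddings of $E$. Thus every fiber has dimension $d(N-1)$. The morphism $T\to\A^1$ is smooth and its nonempty fibers are geometrically integral, so $T$ is geometrically integral.

\begin{proposition}\label{prop.T}
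If $N\geq\max(d-1,2)$, then $T$ is rational over $F$.
\end{proposition}
\begin{proof}
Choose a decomposition $E=F\oplus E'$ of $F$-vector spaces, with projections $\pi$ and $\pi'$. Write $x_i=a_i+y_i$, where $a_i$ and $y_i$ are the components in $F$ and $E'$. Then
\[
|x|^2=|a|^2+2\sum_{i=1}^N a_iy_i+|y|^2 .
\]
The equation of $\overline T$ is therefore equivalent to the pair of equations
\begin{align}
2\sum_{i=1}^N a_iy_i&=-\pi'\bigl(|y|^2+\theta\bigr),\label{eq.linear}\\
t&=|a|^2+\pi\bigl(|y|^2+\theta\bigr).\label{eq.t}
\end{align}

Let $U\subset\overline T$ be the open subscheme on which $y_1,\dots,y_{d-1}$ form a basis of $E'$. On $U$, equation \eqref{eq.linear} determines $a_1,\dots,a_{d-1}$ as regular functions of $y$ and $a_d,\dots,a_N$, and \eqref{eq.t} then determines $t$. So $U$ is isomorphic to a nonempty open subset of an affine space of dimension
\[
N(d-1)+N-(d-1)=d(N-1)+1 .
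\]
This exceeds the dimension of the fibers of $\overline T\to\A^1$, so $U$ dominates $\A^1$. Hence $U$ meets $T$, and $T$ is rational.
\end{proof}

\subsection{A criterion for stable rationality}
\begin{theorem}\label{thm.criterion}
Let $P\in F(t)$ be nonzero. Assume that $d=[E:F]$ is odd and that
\[
\Theta=\frac{P(t)}{t-\theta}
\]
is a sum of $2^m$ squares in $E(t)$. Then $X_N(P)$ is stably rational over $F$ for every multiple $N$ of $2^m$ with $N\geq\max(d-1,2)$.
\end{theorem}
\begin{proof}
Put $X=X_N(P)$. Let $Q$ and $Q'$ be the generic fibers of $X\to\A^1$ and $T\to\A^1$. Thus $Q$ is the affine quadric $|z|^2=P(t)$ over $F(t)$, and $Q'$ is the Weil restriction to $F(t)$ of the affine quadric $|x|^2=t-\theta$ over $E(t)$.

Let $L$ be either $F(X)$ or $F(T)$. Since $X$ and $T$ are geometrically integral, $EL=E\otimes_FL$ is a field, of degree $d$ over $L$. By (Q1), multiplication by $\Theta$ is a bijection of $\Sigma_N(EL)$. Hence
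\begin{equation}\label{eq.equiv}
P(t)\in\Sigma_N(EL)\quad\Longleftrightarrow\quad t-\theta\in\Sigma_N(EL).
\end{equation}

If $L=F(X)$, then the left side of \eqref{eq.equiv} holds. The quadric $|x|^2=t-\theta$ then has a point over $EL$, so it is rational over $EL$. A Weil restriction of a rational variety is rational, so $Q'_L$ is rational over $L$.

If $L=F(T)$, then the right side of \eqref{eq.equiv} holds. Since $d$ is odd, (Q2) gives $P(t)\in\Sigma_N(L)$. So $Q_L$ has a point and is rational over $L$.

The function field of $Q\times_{F(t)}Q'$ is thus purely transcendental over both $F(X)$ and $F(T)$. The theorem now follows from Proposition~\ref{prop.T}.
\end{proof}

\section{Ramps}
We now give a condition on real points which implies the hypotheses of Theorem~\ref{thm.criterion}. In this section and the next, $F$ is a real field.

\begin{definition}\label{def.ramp}
A rational function $P\in F(t)$ is a \emph{ramp} if for every real closed field $R\supset F$ there is an element $t_0\in R$ with the following properties.
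\begin{enumerate}
\item $P(t)\leq 0$ at every $t\leq t_0$ where $P$ is defined.
\item $P$ is defined on $(t_0,\infty)$ and is an increasing bijection from this interval onto $(0,\infty)$.
\end{enumerate}
\end{definition}

Let $P$ be a ramp, of degree $d$ as a map $\PP^1\to\PP^1$. Let $\theta$ be a new variable and put
\[
r=P(\theta),\qquad \Theta=\frac{P(t)-P(\theta)}{t-\theta}\in F(\theta,t).
\]
The element $r$ is transcendental over $F$, and $[F(\theta):F(r)]=d$.

\begin{lemma}\label{lem.ramp}
The degree $d$ is odd, and $\Theta=\sigma_0+r\sigma_1$, where $\sigma_0$ and $\sigma_1$ are sums of squares in $F(\theta,t)$.
\end{lemma}
\begin{proof}
Choose an ordering of $F(r)$ with $r>0$ and let $R$ be the real closure. The minimal polynomial of $\theta$ over $F(r)$ is separable of degree $d$, and its roots in $R$ are the solutions of $P(t)=r$. There is exactly one such solution, so $d$ is odd.

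Now consider any ordering of $F(\theta,t)$ with $r>0$, and apply Definition~\ref{def.ramp} to its real closure. Then $\theta>t_0$. So $P(t)>P(\theta)$ if $t>\theta$, and $P(t)<P(\theta)$ if $t<\theta$. In both cases $\Theta>0$, and we conclude by (Q3).
\end{proof}

\begin{proposition}\label{prop.ramp}
Let $P$ be a ramp of degree $d$. Choose $m$ such that $\sigma_0$ and $\sigma_1$ are sums of $2^m$ squares. Then $X_N(P)$ is stably rational over $F$ in each of the following cases.
\begin{enumerate}
\item\label{item.ramp.general} $2^j<N\leq 2^{j+1}-2^m$ for some $j$ with $2^j\geq d-1$.
\item\label{item.ramp.monotone} $\sigma_1=0$, and $N>N_1$ for some multiple $N_1$ of $2^m$ with $N_1\geq\max(d-1,2)$.
\end{enumerate}
In particular, $X_N(P)$ is stably rational for almost all $N$.
\end{proposition}
\begin{proof}
In case \eqref{item.ramp.general} put $N_1=2^j$; the inequalities force $j>m$. In both cases let $w=(w_1,\dots,w_l)$ be $l=N-N_1\geq 1$ new variables. By Remark~\ref{rem.moves}, it suffices to show that $X_{N_1}(P-|w|^2)$ is stably rational over $F(w)$.

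Embed $F(r)$ in $F(w)$ by $r\mapsto|w|^2$. The \'etale $F(w)$-algebra $F(\theta)\otimes_{F(r)}F(w)$ has odd degree $d$. One of its factors is therefore a field $E$ of odd degree at most $d$. In $E(t)$ we have
\[
\frac{P(t)-|w|^2}{t-\theta}=\sigma_0+|w|^2\sigma_1 .
\]

In case \eqref{item.ramp.monotone} the right side is a sum of $2^m$ squares. In case \eqref{item.ramp.general} we have $l\leq 2^j-2^m$, and this bound is a multiple of $2^m$. By (Q1), the element $|w|^2\sigma_1$ is a sum of $2^j-2^m$ squares, so the right side is a sum of $2^j$ squares. In both cases Theorem~\ref{thm.criterion} applies over $F(w)$.
\end{proof}

\section{The proof of Theorem \ref{thm.main} in the concave case}

\begin{definition}\label{def.dome}
A polynomial $G\in F[y_1,\dots,y_n]$ is a \emph{dome} if, for every real closed field $R\supset F$, the set $\{G>0\}\subset R^n$ is bounded, convex and contains the origin, and $G$ is concave on this set.
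\end{definition}

\begin{theorem}\label{thm.concave}
If $G$ is a dome, then $X_N(G)$ is stably rational over $F$ for almost all $N$.
\end{theorem}

\subsection{The case of a rational boundary point}
Suppose that $o\in F^n$ satisfies $G(o)=0$ and $dG_o\neq 0$. Let $H\subset\A^n$ be the affine hyperplane $dG_o(\xi)=1$. We use $\xi$ also for the generic point of $H$.

\begin{lemma}\label{lem.lines}
If $G$ is a dome, then
\[
P(t)=t^2\,G(o+\xi/t)
\]
is a ramp over $F(H)$, of degree at most $\deg G-1$. The $F$-variety $X_N(G)$ and the $F(H)$-variety $X_N(P)$ have isomorphic function fields over $F$.
\end{lemma}
\begin{proof}
The map $H\times\A^1\dashrightarrow\A^n$ given by $(\xi,t)\mapsto o+\xi/t$ is birational. Since $t^2$ is a square, the last assertion follows from Remark~\ref{rem.moves}.

Put $h(\tau)=G(o+\tau\xi)$. Then $h(0)=0$ and $h'(0)=1$. Hence $P$ is a Laurent polynomial with exponents between $2-\deg G$ and $1$, which gives the bound on its degree.

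Let $R\supset F(H)$ be real closed. The set $\{h>0\}\subset R$ is bounded and convex. It contains all small positive $\tau$ and does not contain $0$. So it is an interval $(0,\tau_0)$, and $h(\tau_0)=0$. Since $h$ is concave on $[0,\tau_0]$ and $h(0)=0$, the positive function $h(\tau)/\tau$ is nonincreasing on $(0,\tau_0)$. Therefore $h(\tau)/\tau^2$ decreases strictly from $+\infty$ to $0$ on this interval. As $P(t)=h(\tau)/\tau^2$ for $\tau=1/t$, we see that $P$ is a ramp with $t_0=1/\tau_0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm.concave}}
\begin{proof}[Proof of Theorem \ref{thm.concave}]
The element $G(0)$ is positive in every ordering of $F$. By (Q3) there are an integer $e$ and a nonzero vector $s_0\in F^e$ with $G(0)=|s_0|^2$. Let
\[
G_1(y,s)=G(y)-|s|^2,\qquad s=(s_1,\dots,s_e).
\]
Over a real closed field $R\supset F$, this function is concave on the convex set $\{G>0\}\times R^e$, which contains $\{G_1>0\}$. So $\{G_1>0\}$ is convex. It is also bounded and contains the origin. Thus $G_1$ is a dome.

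The point $o=(0,s_0)$ is a zero of $G_1$ at which the differential is nonzero. By Lemma~\ref{lem.lines} and Proposition~\ref{prop.ramp}, the variety $X_N(G_1)$ is stably rational over $F$ for almost all $N$. It is birational to $X_{N+e}(G)$.
\end{proof}

\begin{remark}\label{rem.explicit}
Over $\RR$ the bounds are explicit. Let $G\in\RR[y_1,\dots,y_n]$ be a dome. By concavity, $dG\neq 0$ at every boundary point of $\{G>0\}$, so Lemma~\ref{lem.lines} applies directly. The field $\RR(H)(\theta,t)$ has transcendence degree $n+1$, so by (Q4) we may take $m=n+1$. Hence $X_N(G)$ is stably rational whenever
\[
2^j<N\leq 2^{j+1}-2^{n+1}\qquad\text{and}\qquad 2^j\geq\deg G-2 .
\]
For instance, the variety $z_1^2+\dots+z_{17}^2+x_1^{18}+x_2^{18}=1$ is stably rational over $\RR$.
\end{remark}

\section{The proof of Theorem \ref{thm.main} in the general case}
We return to the field $k$ and the variety $B$ of Theorem~\ref{thm.main}, and we put $S=B(\RR)$. The field $k(B)$ is real because $B$ is smooth and has a real point.

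\subsection{Straightening a family of balls}
The next proof uses an approximate form of a classical device, known in topology as Klee's trick. After the number of variables is doubled, a map and its inverse can be combined into a product of two shears.

\begin{proposition}\label{prop.straighten}
Let $f$ be as in Theorem~\ref{thm.main}\,\eqref{item.bundle}, and let $v=(v_1,\dots,v_n)$ be new variables. There are a birational automorphism $\Psi$ of $\A^{2n}$ over $k(B)$ and a nonzero polynomial $\lambda$ such that
\[
G=\lambda^2\cdot\bigl((f-|v|^2)\circ\Psi\bigr)
\]
is a dome over $k(B)$.
\end{proposition}
\begin{proof}
All maps below depend on a parameter $b\in S$, which we usually omit. Derivatives are taken with respect to the other variables, and all approximations are uniform in $b$.

\emph{Step 1: smooth data.} Choose a diffeomorphism $S\times D^n\to\Omega(f)$ over $S$. For small $\delta>0$ it extends to an open embedding over $S$,
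\[
\psi_0\colon S\times\{|y|<1+2\delta\}\to S\times\RR^n .
\]
Let $\phi_0$ be its inverse, defined on the image. The functions $f\circ\psi_0$ and $1-|y|^2$ have the same sign, and both vanish transversally. So there is a smooth positive function $\lambda_0$ with
\[
\lambda_0(y)^2f(\psi_0(y))=1-|y|^2 .
\]
Let $A_0(y)$ be the invertible matrix $\lambda_0(y)^{-1}D\psi_0(y)$.

Given data $(\psi,\phi,A,\lambda)$ of this kind and a number $\epsilon>0$, we define $\Psi(y,u)=(x,v)$ and $G(y,u)$ by
\begin{equation}\label{eq.Psi}
\begin{gathered}
x=\psi(y)-\epsilon A(y)u,\qquad v=\frac{y-\phi(x)}{\epsilon},\\
G=\lambda(y)^2\bigl(f(x)-|v|^2\bigr).
\end{gathered}
\end{equation}
Let $K\subset\RR^{2n}$ be the closed ball of radius $1+\delta$. For the data $(\psi_0,\phi_0,A_0,\lambda_0)$ and small $\epsilon$, these formulas make sense on a neighborhood of $S\times K$, and
\[
v=\int_0^1D\phi_0\bigl(\psi_0(y)-s\epsilon A_0(y)u\bigr)\,A_0(y)u\,ds .
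\]
As $\epsilon\to 0$ we therefore have $x\to\psi_0(y)$ and $v\to u/\lambda_0(y)$ in the $C^2$ topology on $K$. Consequently $G\to 1-|y|^2-|u|^2$.

Fix a rational number $\epsilon>0$ so small that the following hold for every $b\in S$.
\begin{enumerate}
\item[(a)] The Hessian of $G$ is negative definite on $K$.
\item[(b)] $G(0)>0$, and $G<0$ on $\partial K$.
\item[(c)] $\lambda$ and $\det A$ have no zeros on $K$.
\end{enumerate}

\emph{Step 2: polynomial data.} With $\epsilon$ fixed, conditions (a)--(c) persist when the data are perturbed slightly in the $C^2$ topology on suitable compact sets. By Weierstrass approximation we may thus choose $\psi$, $\phi$, $A$ and $\lambda$ to be polynomial, with coefficients in $k[B]$. Then $\Psi$ and $G$ are polynomial as well.

By \eqref{eq.Psi} we have
\[
y=\phi(x)+\epsilon v,\qquad u=\epsilon^{-1}A(y)^{-1}(\psi(y)-x).
\]
So $\Psi$ restricts to an open immersion on $\{\det A\neq 0\}$. In particular it is birational.

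\emph{Step 3: $G$ is nonpositive outside $K$.} Fix $b\in S$. The set $V=\{\det A\neq 0\}\subset\RR^{2n}$ contains $K$ by (c), and it is dense because $\det A$ is a nonzero polynomial. The set
\[
U=\{(x,v) : |v|^2<f(x)\}
\]
is connected, since it retracts onto the open ball $\{f>0\}$.

By (b), $U$ contains $\Psi(0)$ and is disjoint from $\Psi(\partial K)$. Hence $U\cap\Psi(K)$ is nonempty and is both closed and open in $U$. It follows that $U\subset\Psi(K)$. A point of $V$ at which $G>0$ is mapped into $U$, so it lies in $K$ by injectivity. Since $\{G>0\}$ is open, $V$ is dense and $K$ is closed, we conclude that $\{G>0\}\subset K$.

\emph{Step 4: conclusion.} By (a), (b) and Step~3, the following holds for every $b\in B(\RR)$: the set $\{G>0\}$ is bounded, convex and contains the origin, and $G$ is concave on it. This is a first-order statement with coefficients in $k$. Since $k$ has a unique ordering, (Q5) shows that it holds for every $b\in B(R)$, where $R$ is any real closed field containing $k$. If $R\supset k(B)$, we apply this to the point $\Spec R\to\Spec k(B)\to B$. Thus $G$ is a dome.
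\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm.main}]
In case \eqref{item.bundle}, let $G$ be as in Proposition~\ref{prop.straighten}. By Remark~\ref{rem.moves}, the variety $X_{N+n}(f)$ is birational over $k(B)$ to $X_N(G)$. The latter is stably rational for almost all $N$ by Theorem~\ref{thm.concave}.

In case \eqref{item.contractible}, put $f_1=f-w_1^2-\dots-w_5^2$. By Example~\ref{ex.sphere}, the polynomial $f_1$ is admissible and $\Omega(f_1)$ is diffeomorphic to a ball. Since $X_{N+5}(f)$ is birational to $X_N(f_1)$, we conclude by case \eqref{item.bundle}.
\end{proof}

\section{Corollaries for quadric bundles over the line}

\subsection{The equations $|z|^2=u\,p(u)$}
In one variable there is no need to avoid the powers of $2$.

\begin{corollary}\label{cor.line}
The following hold over $\RR$.
\begin{enumerate}
\item\label{item.increasing} If $P\in\RR[u]$ is a strictly increasing polynomial of degree $d$, then $X_N(P)$ is stably rational for all $N\geq d+2$.
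\item\label{item.positive} If $p\in\RR[u]$ is positive on $\RR$, then $X_N(u\,p(u))$ is stably rational for all sufficiently large $N$.
\item\label{item.iff} Let $f\in\RR(u)$ be nonzero. For all sufficiently large $N$, a smooth projective model of $X_N(f)$ is stably rational if and only if its real locus is nonempty and connected.
\end{enumerate}
\end{corollary}
\begin{proof}
\eqref{item.increasing} The case $d=1$ is trivial, so assume that $d\geq 3$. The polynomial $P$ is a ramp, and $(P(t)-P(\theta))/(t-\theta)$ is nonnegative on $\RR^2$. By (Q3)--(Q5) it is a sum of four squares in $\RR(\theta,t)$. One of $d-1$ and $d+1$ is a multiple of $4$. We take it as $N_1$ in Proposition~\ref{prop.ramp}\,\eqref{item.ramp.monotone}.

\eqref{item.positive} Let $P(u)=u\,p(u)(1+u^2)^{2l}$. Then
\[
P'(u)=p(u)(1+u^2)^{2l}\left(1+\frac{u\,p'(u)}{p(u)}+\frac{4l\,u^2}{1+u^2}\right).
\]
The function $up'/p$ is bounded on $\RR$ and vanishes at $0$. So $P'>0$ on $\RR$ when $l$ is large. Since $P$ and $u\,p(u)$ differ by a square factor, we conclude by \eqref{item.increasing}.

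\eqref{item.iff} The number of connected components of the real locus is a stable birational invariant of smooth projective varieties. So the condition is necessary, and we may test it on a model which maps to $\PP^1$. The image in $\PP^1(\RR)$ of the real locus of such a model is the closure of $\{f>0\}$. Suppose that this closure is nonempty and connected.

If it is all of $\PP^1(\RR)$, then $f$ is a sum of two squares, so $X_N(f)\to\A^1$ has a rational section and $X_N(f)$ is rational. Otherwise it is an arc, which we may take to be $[0,+\infty]$ after a change of coordinate. Then $f$ equals $u\,p(u)$ up to a square, with $p$ positive, and \eqref{item.positive} applies.
\end{proof}

\subsection{Unimodal signature}
Let $q$ be a nondegenerate quadratic form over $\RR(t)$. For $t\in\PP^1(\RR)$ outside a finite set, let $\nu(t)$ be the number of negative eigenvalues of $q$ at $t$. We call $q$ \emph{unimodal} if $\nu$ is not identically zero and each set $\{\nu\geq i\}$ is, up to finitely many points, empty, an arc or the whole circle.

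\begin{corollary}\label{cor.bundles}
If $q$ is unimodal, then the quadric bundle over $\PP^1$ defined by $q\perp N\qf{1}$ is stably rational over $\RR$ for almost all $N$.
\end{corollary}
\begin{proof}
If $\nu\geq 1$ everywhere, then $q\perp N\qf{1}$ is isotropic for $N\geq 2$ by (Q6), and the bundle is rational.

Otherwise, let $e=\max\nu$. We may choose the coordinate $t$ so that the sets $\{\nu\geq i\}$, for $1\leq i\leq e$, agree up to finite sets with nested bounded intervals $(a_i,b_i)$ containing $0$. Put $g_i=(t-a_i)(b_i-t)$. The function $\det(q)\prod_i(-g_i)$ is nonnegative, so up to a square it is a polynomial $p$ which is positive on $\RR$. By (Q6),
\[
q\perp\qf{1}\;\cong\;\qf{-g_1,\dots,-g_e,p}\perp l\qf{1},\qquad l=\dim q-e .
\]
After multiplying $p$ by the square of a polynomial, we may assume that it is nonnegative on $\RR$ and as close to $1$ as we like in the $C^2$ topology on $[a_1,b_1]$.

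Let $F=\RR(y_2,\dots,y_e)$ and $y_1=1$. The function field of our quadric bundle is that of the $F$-variety $X_{N+l-1}(G)$, where
\[
G(t,w)=\sum_{i=1}^e y_i^2g_i(t)-p(t)w^2\in F[t,w].
\]
By Theorem~\ref{thm.concave} it suffices to show that $G$ is a dome. By (Q5) we may check the conditions for real vectors $y\neq 0$. After rescaling $w$ and $G$, we may also assume that $|y|=1$.

We have $G(0,0)>0$. If $p\geq 1/2$ on $[a_1,b_1]$, then $\{G>0\}$ lies in a rectangle $[a_1,b_1]\times[-W,W]$, where $W$ depends only on the $g_i$. When $p$ is close enough to $1$, the Hessian of $G$ on this rectangle is close to $-2$ times the identity, uniformly in $y$. So $G$ is concave there, and the claim follows.
\end{proof}

\section{A connected region which is not contractible}
Corollary~\ref{cor.line}\,\eqref{item.iff} does not extend to two variables. The example below is obtained by the standard method of unramified invariants \cite{CTO,Oja}; compare the counterexample in \cite{CTP}.

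\begin{proposition}\label{prop.annulus}
Let $\rho=x_1^2+x_2^2$ and $f=(\rho-1)(2-\rho)$, so that $f$ is admissible and $\Omega(f)$ is an annulus. If $N\geq 2$ is a power of $2$, then $X_N(f)$ is not stably rational over $\RR$.
\end{proposition}
\begin{proof}
Put $f_1=\rho-1$ and $f_2=2-\rho$, so that $f_1+f_2=1$. Let $K=\RR(x_1,x_2)$ and let $L$ be the function field of $X_N(f)$. Consider the Pfister form
\[
\varphi=N\qf{1}\otimes\qf{1,-f_1}.
\]
If $L$ were stably rational, then every class in its Witt group which is unramified at all discrete valuations trivial on $\RR$ would come from the Witt group of $\RR$ \cite{Oja}. We show that $\varphi_L$ is unramified but does not come from $\RR$.

By (Q1), the form $\varphi_L$ is isomorphic to $N\qf{1}\otimes\qf{1,-f_2}$. So it is unramified at a valuation $\omega$ if $\omega(f_1)$ or $\omega(f_2)$ is even. If both are odd, then the relation $f_1+f_2=1$ forces them to be negative and equal to $\omega(\rho)$. A sum of two squares can have odd valuation only if $-1$ is a square in the residue field. Then $N\qf{1}$ is hyperbolic over the residue field, so the residue of $\varphi_L$ vanishes in this case too.

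In every ordering of $L$ we have $f_1f_2>0$, and hence $f_1>0$. So all signatures of $\varphi_L$ are zero. Since $L$ is real, if the class of $\varphi_L$ came from $\RR$, then $\varphi_L$ would be hyperbolic.

The form $\varphi$ is anisotropic over $K$, since it is definite in the orderings with $\rho<1$. The field $L$ is the function field of the form $N\qf{1}\perp\qf{-f}$ over $K$. If $\varphi_L$ were hyperbolic, then this form would be a subform of $\varphi$ by (Q7). But in an ordering with $\rho>2$ it is positive definite of dimension $N+1$, while $\varphi$ has only $N$ positive eigenvalues. This is a contradiction.
\end{proof}

\appendix
\section{Quadratic forms and real fields}\label{app.forms}
We collect here the classical results used above. For (Q1), (Q2), (Q4) and (Q7) see \cite[Chapters VII, X and XI]{Lam}. For (Q3) and (Q5) see \cite[Chapters 1 and 5]{BCR}. For (Q6) see \cite{Wit}.
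\begin{enumerate}
\item[(Q1)] (Pfister) If $c\in\Sigma_{2^m}(L)$ and $2^m$ divides $N$, then the forms $N\qf{1}$ and $N\qf{c}$ are isomorphic over $L$. In particular $c\,\Sigma_N(L)=\Sigma_N(L)$.
\item[(Q2)] (Springer) If $L'/L$ is a field extension of odd degree, then $L\cap\Sigma_N(L')=\Sigma_N(L)$.
\item[(Q3)] (Artin--Schreier) Let $r$ be a nonzero element of a field $L$. An element of $L$ which is positive in every ordering with $r>0$ can be written as $\sigma_0+r\sigma_1$, where $\sigma_0$ and $\sigma_1$ are sums of squares. In particular, an element which is positive in every ordering is a sum of squares.
\item[(Q4)] (Pfister) In a field of transcendence degree $n$ over $\RR$, every sum of squares is a sum of $2^n$ squares.
\item[(Q5)] (Tarski--Seidenberg) A first-order statement with coefficients in an ordered field $k$ has the same truth value in all real closed extensions of $k$ which induce the given ordering.
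\item[(Q6)] (Witt) A nondegenerate quadratic form over $\RR(t)$ is determined by its dimension, its determinant modulo squares, and its signatures at all but finitely many real points. If it has dimension at least $3$ and is indefinite at all but finitely many real points, then it is isotropic.
\item[(Q7)] (Cassels--Pfister) Let $\varphi$ and $q$ be nondegenerate quadratic forms which both represent $1$, with $\dim q\geq 3$. If $\varphi$ is anisotropic and becomes hyperbolic over the function field of $q$, then $q$ is a subform of $\varphi$.
\end{enumerate}

\end{document}
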